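# Two-sided geometric bounds for every eigenvalue of a quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every planar metric graph, finite or infinite, the $k$-th eigenvalue of the Laplacian agrees up to a universal constant with a quantity defined by lengths and electrical resistances. This holds for Neumann, Friedrichs and mixed conditions, with no shift in $k$. On a graph with no $K_h$ minor the loss is $O(\log(1+\min\{k,h\}))$. The factor $\log k$ is optimal for general graphs, and excluding a minor is necessary for a uniform constant. The underlying inequality also holds for weighted graphs and surfaces. It gives the higher-order Cheeger inequality $\rho(k)\le C\sqrt{\lambda_k\log(1+\min\{k,h\})}$, and in particular $\rho(k)\le C\sqrt{\lambda_k}$ for planar graphs.

## 1. Results

Throughout, $C$ and $c$ denote positive absolute constants, and functions are real.

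### 1.1 Metric graphs

Düfel, Kennedy, Mugnolo, Plümer and Täufer [DKMPT] study how geometry and boundary conditions determine the spectrum of an infinite metric graph. They characterise discreteness through the tails of Sobolev functions. They also prove one-sided eigenvalue bounds in terms of length, diameter, inradius and Betti number. We give matching upper and lower bounds for all eigenvalues.

Let $\mathcal G$ be a connected, locally finite metric graph. Its total length, diameter, and numbers of ends and cycles may be infinite. Fix any set $\mathfrak V$ of vertices and ends, and put
$$D=\{f\in H^1(\mathcal G): f=0\text{ on }\mathfrak V\},\qquad \mathcal E(f)=\int_{\mathcal G}|f'|^2,\qquad \mathcal R(f)=\frac{\mathcal E(f)}{\|f\|^2}.$$
The choice $\mathfrak V=\emptyset$ gives the Neumann realisation. The set of all ends gives the Friedrichs realisation [KMN, Theorem 3.12]. Let
$$\lambda_k=\inf_{V\subset D,\ \dim V=k}\ \max_{0\ne f\in V}\mathcal R(f).$$
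These are the eigenvalues below the essential spectrum, followed by its infimum if they run out.

A *condenser* is a pair $K\subset\Omega$, with $K$ compact of length $|K|>0$ and $\Omega$ open of finite length. Its capacity is
$$\operatorname{cap}(K,\Omega)=\inf\{\mathcal E(f): f\in D,\ f\ge1\text{ on }K,\ f=0\text{ off }\Omega\}.$$
If each edge is a wire whose resistance is its length, this is the effective conductance between $K$ and $(\mathcal G\setminus\Omega)\cup\mathfrak V$. Condensers are *disjoint* if their open sets are. Define
$$\Gamma_k=\inf\Big\{\max_{i\le k}\frac{\operatorname{cap}(K_i,\Omega_i)}{|K_i|}:\ (K_i,\Omega_i)_{i\le k}\text{ disjoint condensers}\Big\}.$$

Let $h\ge4$ be such that $\mathcal G$ has no $K_h$ minor, or let $h=\infty$. For planar graphs one can take $h=5$.

**Theorem A.** *For every $\mathcal G$, every $\mathfrak V$ and every $k\ge1$,*
$$\frac{\Gamma_k}{C\log(1+\min\{k,h\})}\le\lambda_k\le\Gamma_k .$$

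Let $N(\lambda)=\#\{k:\lambda_k<\lambda\}$. Let $\mathcal P(\lambda)$ be the supremum of the number of disjoint condensers with $\operatorname{cap}(K,\Omega)<\lambda|K|$.

**Corollary B.**

1. *If $h<\infty$, then $\mathcal P(\lambda)\le N(\lambda)\le\mathcal P(C\lambda\log h)$ for all $\lambda>0$.*
2. *On every graph, the spectrum is discrete if and only if $\Gamma_k\to\infty$.*
3. *The Neumann eigenvalues of the diagonal comb $\mathcal G_\alpha$ of [DKMPT] satisfy $\lambda_k\asymp k^{2\alpha}$ for $\frac12<\alpha<1$, and $\lambda_k\asymp k^2/\log^2k$ for $\alpha=1$, as $k\to\infty$.*

### 1.2 The underlying inequality

Let $(\mathcal E,D)$ be a symmetric Dirichlet form on $L^2(X,m)$, where $X$ is standard Borel and $m$ is $\sigma$-finite. Define $\mathcal R$ and $\lambda_k$ as above, for $k\le\dim D$. Call functions *disjoint* if their pairwise products vanish almost everywhere. Put
$$L_k=\inf\Big\{\max_{i\le k}\mathcal R(f_i):\ f_1,\dots,f_k\in D\setminus\{0\}\text{ disjoint}\Big\}.$$
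This is the spectral minimal partition energy in its relaxed form; see [HHT, KKLM]. We single out three settings.

- **(M)** A metric graph as above, with no $K_h$ minor.
- **(W)** A finite graph with no $K_h$ minor, arbitrary positive vertex masses $m$, and $\mathcal E(f)=\sum_{\text{edges }xy}c_{xy}(f(x)-f(y))^2$ with $c_{xy}>0$.
- **(S)** A smooth Riemannian surface, possibly incomplete, that is homeomorphic to an open subset of a closed surface of genus $g$. Here $\mathcal E(f)=\int|\nabla f|^2$, $D$ is $H^1$ or $H^1_0$, and $h:=g+8$. This includes every planar domain, with Neumann or Dirichlet conditions.

**Theorem C.** *Every Dirichlet form satisfies*
$$\tfrac12\lambda_k\le L_k\le C\log(1+k)\,\lambda_k .$$
*In the settings (M), (W) and (S),*
$$L_k\le C\log(1+\min\{k,h\})\,\lambda_k .$$

In (W), take $m$ to be the weighted degree. Let $\rho(k)$ be the least possible maximum conductance of $k$ disjoint nonempty vertex sets. Cheeger's sweep gives $\rho(k)\le\sqrt{2L_k}$ [LOT, §2.2], and hence the following.

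**Corollary D.** *The normalised Laplacian of a finite weighted graph with no $K_h$ minor satisfies*
$$\rho(k)\le C\sqrt{\lambda_k\log(1+\min\{k,h\})}.$$

**Theorem E (sharpness).** *For every $k\ge2$ there is a compact metric graph, with $\mathfrak V=\emptyset$, such that*
$$\Gamma_k\ge L_k\ge\tfrac1{240}(\log k)\lambda_k>0.$$
*Moreover, let $\mathcal C$ be a class of finite graphs closed under subgraphs. Then $\Gamma_k/\lambda_k$ is bounded over all $k\ge2$, all connected members of $\mathcal C$ and all edge lengths if and only if $\mathcal C$ excludes some $K_h$ as a minor.*

We do not determine the optimal growth in $h$. Our examples show only that it is at least $\log\log h$.

### 1.3 Previous results and what is new

The case $k=1$ of Theorem A is Maz'ya's isocapacitary inequality [Ma]. Miclo [Mi] conjectured that $L_k\le C(k)\lambda_k$; trees and cycles are treated in [Mi, DJM]. Lee, Oveis Gharan and Trevisan [LOT] proved the conjecture for finite graphs with $C(k)=Ck^6$. Hua, Münch and Wang [HMW] obtained $ck^{-6}\Gamma_k\le\lambda_k\le2\Gamma_k$ on infinite weighted graphs. For compact metric graphs, [HK] gives interlacing inequalities for partition energies, with index shifts involving the Betti number.

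For graphs with no $K_h$ minor, [LOT] gives $\rho(k)\le Ch^2\sqrt{\lambda_{2k}}$. The decompositions of Conroy and Filtser [CF] improve $h^2$ to $\log h$, still with a larger index.

With the same index on both sides, the best known result is Li's recent theorem $\rho(k)\le C\sqrt{\lambda_k\log(1+k)}$ [Li]. That paper also describes earlier polylogarithmic bounds by Lau and by Li, the latter also for disjoint functions. Li's proof takes $O(\log k)$ rounds and incurs a term of order $(\log\log k)\sqrt{\lambda_k}$ regardless of the geometry.

The new results here are:

- bounds with the exact index $k$ and a constant independent of $k$, for every class that excludes a minor;
- the factor $\sqrt{\log h}$ in Corollary D, which improves the known bound even if $\lambda_{2k}$ is allowed;
- the optimal factor $\log k$ for disjoint functions and capacities.

For finite graphs, the third item can also be deduced from Li's theorem using Lemma 2 below. Our proof does not use Li's theorem, and Corollary D contains it.

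Corollary B(2) is a criterion of classical type (compare [Ma, HKS]), included for completeness. Part (3) illustrates the counting bound. It closes the gaps left in [KMT], whose lower bounds are $k^{4\alpha-2}$ and $k^2/\log^4k$.

### 1.4 Method and credit

The proof has two main new steps. Proposition 5 is a variational argument that upgrades a constant fraction of the desired functions to all $k$ of them, losing only a constant factor. Proposition 9 cuts a minor-free graph into pieces of mass $h^{O(1)}$, separated by a distance independent of $h$.

The other tools are adapted from earlier work:

- the path metric of the normalised spectral embedding [LOT];
- rounding by Gaussian maxima [LRTV];
- smoothing of indicator functions [Le];
- building minors from random paths [BLR];
- the boundary inequality in Lemma 3, which appears in [Li] and is credited there to Lau.

Li's final dimension count also uses the idea that a set may contribute either one or two pieces.

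## 2. Sets and the resolvent

In Sections 2–4, $(\mathcal E,D)$ is any Dirichlet form, with nonnegative self-adjoint operator $H$. For a tuple $F=(f_1,\dots,f_d)$, let $|F|$ be its pointwise Euclidean norm and let $\mathcal E(F)=\sum_i\mathcal E(f_i)$.

For $t>0$ the operator $P=(I+tH)^{-1}$ is symmetric and sub-Markovian. Hence $\langle f,Pg\rangle=\iint f(x)g(y)\,dJ$ for a symmetric measure $J$ on $X\times X$. Its marginal is $(1-\kappa)m$ with $0\le\kappa\le1$, and
$$Q(f):=\langle f,(I-P)f\rangle=\tfrac12\iint(f(x)-f(y))^2\,dJ+\int\kappa f^2\,dm. \tag{1}$$
By the spectral theorem, $Q(f)/t$ increases to $\mathcal E(f)$ as $t\downarrow0$, and the limit is finite exactly when $f\in D$. In particular $Q\le t\mathcal E$. Formula (1) and monotone convergence give the following.

**Lemma 1.** *Let $F$ be a tuple in $D$ and let $L\ge1$. Let $G$ be a random finite tuple of functions with $|G|\le|F|$ and*
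$$\mathbb E|G(x)-G(y)|^2\le L|F(x)-F(y)|^2\quad\text{for all }x,y.$$
*Then $G$ is almost surely a tuple in $D$, and $\mathbb E\,\mathcal E(G)\le L\,\mathcal E(F)$.*

For disjoint $f_i$ this gives $\mathcal E(\sum a_if_i)\le2\sum a_i^2\mathcal E(f_i)$, so $\lambda_k\le2L_k$. In (M) and (S), disjoint functions are $\mathcal E$-orthogonal, so $\lambda_k\le L_k$.

For a set $S$ of finite measure put $\partial(S)=Q(1_S)=m(S)-J(S\times S)$. If $m(S)>0$, put $\Phi(S)=\partial(S)/m(S)$. Whenever we write $\Phi(S)$, we assume $0<m(S)<\infty$. Define a seminorm on $L^1$ by
$$T(g)=\tfrac12\iint|g(x)-g(y)|\,dJ+\int\kappa|g|\,dm\ \le\ \|g\|_1 .$$
The layer-cake formula and Cauchy–Schwarz give
$$T(g)=\int_0^\infty\partial(\{g>s\})\,ds\quad(g\ge0),\qquad T(f^2)\le\sqrt{2Q(f)}\,\|f\|. \tag{2}$$
Thus, if $0\ne g\ge0$ and $T(g)\le a\|g\|_1$, some superlevel set of $g$ has $\Phi\le a$.

**Lemma 2.** *If there are $k$ disjoint sets with $\Phi\le\frac14$, then $L_k\le4/t$.*

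*Proof.* Call the sets $S_i$. Put $z_i=P1_{S_i}$ and $f_i=(z_i-\frac12)_+\in D$. Since $z_i\ge0$ and $\sum z_i\le1$, the $f_i$ are disjoint. We have
$$t\mathcal E(f_i)\le t\mathcal E(z_i)=\langle1_{S_i}-z_i,z_i\rangle\le m(S_i)/4 .$$
Also $\int_{S_i}z_i\ge\frac34m(S_i)$, so $\int_{S_i}f_i\ge\frac14m(S_i)$. Hence $\|f_i\|^2\ge m(S_i)/16$. ∎

**Lemma 3 (trimming).** *If $\Phi(S)<p$, there is $S'\subset S$ of positive measure such that*
$$\partial(A)\le p\,m(A)+2J\big(A\times(S'\setminus A)\big)\qquad\text{for all measurable }A\subset S'. \tag{3}$$

*Proof.* The functional $T(g)-p\int g$ is convex and continuous on the weakly compact convex set $\{0\le g\le1_S\}\subset L^2$. It therefore has a minimiser. By (2), some superlevel set $S'$ of this minimiser minimises $\partial(\cdot)-p\,m(\cdot)$ among subsets of $S$. The minimum is negative, so $m(S')>0$.

Now compare $S'$ with $S'\setminus A$, using the identity
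$$\partial(S')=\partial(A)+\partial(S'\setminus A)-2J\big(A\times(S'\setminus A)\big).\qquad∎$$

Fix $\eta=10^{-4}$. Call $S$ *robust* if $J(A\times(S\setminus A))\ge\eta\,m(A)$ for all $A\subset S$ with $m(A)\le m(S)/2$. Otherwise call it *fragile*.

**Lemma 4 (Cheeger).** *If $S$ is robust and $\int_Sf=0$, then*
$$\int_Sf^2\le2\eta^{-2}Q_S(f),\qquad\text{where } Q_S(f)=\tfrac12\iint_{S\times S}(f(x)-f(y))^2\,dJ .$$

*Proof.* Let $a$ be a median of $f$ on $S$, and put $g_\pm=(f-a)_\pm$. As in (2),
$$\eta\int_Sg_\pm^2\le\tfrac12\iint_{S\times S}|g_\pm(x)^2-g_\pm(y)^2|\,dJ\le\Big(2Q_S(g_\pm)\int_Sg_\pm^2\Big)^{1/2}.$$
So $\int_Sg_\pm^2\le2\eta^{-2}Q_S(g_\pm)$. Add these two bounds, using $Q_S(g_+)+Q_S(g_-)\le Q_S(f)$ and $\int_Sf^2\le\int_S(f-a)^2$. ∎

## 3. From a constant fraction to exactly $k$

Let $\alpha\ge1$. Call a finite-dimensional space $V\subset D$ *$\alpha$-localisable* if the following holds. For every $d\ge1$ and every orthonormal tuple $F=(f_1,\dots,f_d)$ in $V$, there is a random finite family of disjoint functions $g_j\in D$ with $|g_j|\le|F|$ and
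$$\mathbb E\sum_j\min\{\|g_j\|^2,1\}\ge\frac d{45},\qquad \mathbb E\sum_j\mathcal E(g_j)\le\alpha\,\mathcal E(F). \tag{4}$$

**Proposition 5.** *Let $V$ be $\alpha$-localisable of dimension $k$, and suppose $\mathcal R\le\lambda$ on $V\setminus\{0\}$, with $\lambda>0$. Then $L_k\le C\alpha\lambda$.*

*Proof.* Take $t=c_0/(\alpha\lambda)$, where the absolute constant $c_0$ is chosen at the end. By Lemma 2 it suffices to find $k$ disjoint sets with $\Phi\le\frac14$. Suppose they do not exist.

*Step 1: an almost optimal family.* Define the *value* of a finite family of disjoint sets to be $\sum_S(\frac18-\Phi(S))$. The empty family is allowed. Fewer than $k$ members can contribute positively, so the supremum $v^*$ of all values is finite.

Choose $S_1,\dots,S_n$ with value greater than $v^*-\eta$ and with all $\Phi(S_i)<\frac18$. Then $d:=k-n\ge1$. Choose $p_i\in(\Phi(S_i),\frac18)$ such that
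$$\sum_i(\tfrac18-p_i)\ge v^*-\eta. \tag{5}$$
Replace each $S_i$ by the subset given by Lemma 3 with $p=p_i$. Each $S_i$ now satisfies (3). In particular $\Phi(S_i)\le p_i$.

*Step 2: the fragile sets have little value.* Suppose $b$ of the $S_i$ are fragile. By (3), a fragile $S_i$ splits into two sets, each with $\Phi\le p_i+2\eta\le\frac14$. Splitting all fragile sets gives $n+b$ disjoint sets with $\Phi\le\frac14$, so $b\le d-1$. The new family has value at most $v^*$, and therefore
$$\sum_i(\tfrac18-p_i)+\sum_{i\text{ fragile}}(\tfrac18-p_i)-4\eta b\le v^* .$$
By (5), the sum over fragile sets is at most $\eta+4\eta b\le4\eta d$. So the robust sets alone have value at least $v^*-5\eta d$.

Let $U$ be the union of the robust sets. Any disjoint family outside $U$ can be added to them. It follows that
$$X\setminus U\text{ contains at most }80\eta d\le d/90\text{ disjoint sets with }\Phi\le\tfrac1{16}. \tag{6}$$

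*Step 3: the missing dimensions contradict (6).* Choose an orthonormal $d$-tuple $F$ in $V$ whose members have mean zero on every $S_i$. Summing Lemma 4 over the robust sets and over the members of $F$ gives
$$\omega:=\int_U|F|^2\le2\eta^{-2}t\lambda d\le2\eta^{-2}c_0d .$$
Take $(g_j)$ as in (4). Put $w_j=g_j^21_{X\setminus U}$ and $b_j=\min\{\|w_j\|_1,1\}$.

If $T(w_j)<b_j/16$, then a superlevel set of $w_j$ has $\Phi\le\frac1{16}$. These sets are disjoint and lie outside $U$, so by (6) there are at most $d/90$ such indices $j$. Every other index satisfies
$$b_j\le16\,T(w_j)\le16\Big(\sqrt{2t\mathcal E(g_j)}\,\|g_j\|+\int_Ug_j^2\Big).$$
Since $\sum g_j^2\le|F|^2$ and $\int|F|^2=d$, Cauchy–Schwarz gives
$$\sum_j\min\{\|g_j\|^2,1\}\le\omega+\sum_jb_j\le\frac d{90}+17\omega+16\Big(2td\sum_j\mathcal E(g_j)\Big)^{1/2}.$$
Take expectations and use (4), Jensen's inequality and $\mathcal E(F)\le\lambda d$. After division by $d$ we obtain
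$$\tfrac1{45}\le\tfrac1{90}+34\eta^{-2}c_0+16\sqrt{2c_0}.$$
This is false when $c_0$ is small enough. ∎

## 4. Gaussian refinement

**Lemma 6.** *Let $M\ge2$ and $d\ge1$. On the unit sphere of $\mathbb R^d$ there are finitely many random continuous functions $\psi_j$, with values in $[0,1]$ and at most one nonzero at each point, such that for all $u,u'$:*

- (a) $\mathbb E\sum_j\psi_j(u)^2\ge\frac23$;
- (b) $\mathbb E\sum_j(\psi_j(u)-\psi_j(u'))^2\le C(\log M)|u-u'|^2$;
- (c) $\mathbb E\sum_j\psi_j(u)^2\psi_j(u')^2\le4\langle u,u'\rangle^2+1/M$.

*Proof.* We may assume $d\ge2$, by restriction. Let $n=\lceil C_1M^6\rceil$ with $C_1$ large, and let $\tau=4\sqrt{\log n}$. Take independent standard Gaussian vectors $\xi_1,\dots,\xi_n\in\mathbb R^d$ and put
$$\psi_j(u)=\min\Big\{1,\ \tau\big(\langle\xi_j,u\rangle-\max_{i\ne j}\langle\xi_i,u\rangle\big)_+\Big\}.$$

(a) Write $Z_j=\langle\xi_j,u\rangle$ and $\delta=1/\tau$. The density of $Z_j-\delta$ with respect to that of $Z_j$ is $e^{-\delta z-\delta^2/2}$. So the probability that some $\psi_j(u)$ equals $1$ is
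$$\sum_j\mathbb P\big(Z_j-\delta\ge\max_{i\neq j}Z_i\big)=\mathbb E\,e^{-\delta\max_jZ_j-\delta^2/2}\ge e^{-\delta\sqrt{2\log n}-\delta^2/2}\ge\tfrac23 .$$
Here we used Jensen's inequality and $\mathbb E\max_jZ_j\le\sqrt{2\log n}$.

(b) Join $u$ to $u'$ by a unit-speed great-circle arc $u(s)$ of length $\theta\le\frac\pi2|u-u'|$. Fix $s$, and let $j$ and $i$ index the largest and second largest of the numbers $\langle\xi_l,u(s)\rangle$. Almost surely only $\psi_j$ can have a nonzero derivative at $s$, and its size is at most $\tau|\langle\xi_j-\xi_i,\dot u(s)\rangle|$.

Since $\dot u(s)\perp u(s)$, the pair $(j,i)$ is independent of the numbers $\langle\xi_l,\dot u(s)\rangle$. The expected sum of squared derivatives is therefore at most $2\tau^2$. By Cauchy–Schwarz along the arc, the left side of (b) is at most $2\tau^2\theta^2$.

(c) The left side is at most the probability that $u$ and $u'$ have the same maximising index. We may assume $\langle u,u'\rangle\le\frac12$, so that $\langle\xi_j,u+u'\rangle$ has variance at most $3$. With $s=(\frac74\log n)^{1/2}$, the probability is at most
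$$n\,\mathbb P(\langle\xi_1,u+u'\rangle\ge2s)+2\,\mathbb P(\max_jZ_j<s)\le n^{-1/6}+2\exp(-cn^{1/8}/s).$$
This is at most $1/M$ when $C_1$ is large. ∎

For an orthonormal $d$-tuple $F$ in $D$, write
$$O=\{F\ne0\},\qquad u=F/|F|\ \text{ on }O,\qquad\nu=|F|^2m .$$
Thus $\nu(O)=d$. An *$M$-splitting* of $F$ consists of finitely many disjoint functions $v_a\in D$ and sets $K_a\subset O$ such that $0\le v_a\le|F|$, $v_a=|F|$ on $K_a$, and
$$\nu(K_a)\le M,\qquad\sum_a\nu(K_a)\ge d/2,\qquad\sum_a\mathcal E(v_a)\le1250\,\mathcal E(F).$$

**Proposition 7.** *Let $M\ge2$. If every orthonormal tuple in $V$ has an $M$-splitting, then $V$ is $(C\log M)$-localisable.*

*Proof.* Put $w_j=|F|\psi_j(u)$ on $O$ and $w_j=0$ elsewhere. For $x,y\in O$,
$$|F(x)-F(y)|^2=\big(|F(x)|-|F(y)|\big)^2+|F(x)||F(y)|\,|u(x)-u(y)|^2 . \tag{7}$$
If $|F(x)|\le|F(y)|$, the tuples $w=(w_j)$ and $\psi=(\psi_j)$ satisfy
$$|w(x)-w(y)|\le|F(x)|\,|\psi(u(x))-\psi(u(y))|+|F(y)|-|F(x)| .$$
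By (7) and Lemma 6(b),
$$\mathbb E|w(x)-w(y)|^2\le C(\log M)|F(x)-F(y)|^2.$$
This also holds when $F$ vanishes at $x$ or $y$. Lemma 1 gives $\mathbb E\,\mathcal E(w)\le C(\log M)\mathcal E(F)$.

Define $g_{aj}=\min\{v_a,w_j\}$. These functions are disjoint and bounded by $|F|$. Moreover,
$$|g(x)-g(y)|^2\le|v(x)-v(y)|^2+|w(x)-w(y)|^2 .$$
To see this, choose at each point indices $(a,j)$ outside which the coordinates of $v$ and $w$ vanish. If the pairs at $x$ and $y$ agree, the inequality is the Lipschitz property of $\min$. If the indices $a$ differ, the first term on the right suffices. If the indices $j$ differ, the second suffices. Lemma 1 now gives the energy bound in (4).

For the mass bound, put $b_{aj}=\int_{K_a}\psi_j(u)^2\,d\nu\le\|g_{aj}\|^2$. Lemma 6(a) gives $\mathbb E\sum b_{aj}\ge d/3$. Lemma 6(c) and orthonormality give
$$\mathbb E\sum_{a,j}b_{aj}^2\le4\iint\langle F(x),F(y)\rangle^2\,dm\,dm+\frac1M\sum_a\nu(K_a)^2\le5d .$$
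For $b\ge0$ we have $\min\{b,1\}\ge\frac2{15}b-\frac1{225}b^2$. Hence
$$\mathbb E\sum_{a,j}\min\{b_{aj},1\}\ge\frac{2d}{45}-\frac d{45}=\frac d{45}.\qquad∎$$

## 5. Thick separators in minor-free graphs

In this section $G$ is a finite graph with no $K_h$ minor and with nonnegative edge lengths. Balls are closed balls in the shortest-path distance.

We use one external result, due to Klein, Plotkin and Rao [KPR], with the dependence on $h$ from [FT]; see [LOT, §2.3].

**Padded partitions.** *For every $R>0$, the vertices of $G$ have a random partition into cells of diameter at most $R$, such that for each vertex $x$ the ball $B(x,1)$ lies in the cell of $x$ with probability at least $1-Ch^2/R$.*

**Lemma 8.** *Let $\pi$ be a probability measure on the vertices, let $R\ge1$, and put $\theta=1/(2h^2)$. There is a set $Z$ of at most $4h^5R^2$ vertices with the following property. Let $G'$ be obtained by deleting all vertices within distance $4$ of $Z$. Then every ball of radius $R$ in the path metric of $G'$ has $\pi$-mass at most $1-\theta$.*

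*Proof.* Put $\varepsilon=1/(h^4(R+1))$ and $G_1=G$. If $G_i$ has the required property, stop. Otherwise some ball $A_i$ of $G_i$, with centre $z_i$ and radius $R$, has $\pi(A_i)>1-\theta$.

Fix a shortest-path tree in $G_i$ rooted at $z_i$. For $x\in A_i$, let $\gamma_i(x)$ be the tree path from $z_i$ to $x$. For other $x$, let $\gamma_i(x)=\emptyset$. Call a vertex $y$ of $G$ *$i$-busy* if
$$\pi\{x:\gamma_i(x)\cap B_G(y,1)\ne\emptyset\}>\varepsilon .$$
Let $Z_i$ be a maximal set of $i$-busy vertices at mutual $G$-distance greater than $4$. A path of length at most $R$ meets at most $R+1$ of the balls $B_G(y,1)$, $y\in Z_i$. Hence
$$|Z_i|\le(R+1)/\varepsilon\le4h^4R^2.$$
Obtain $G_{i+1}$ from $G_i$ by deleting all vertices within $G$-distance $4$ of $Z_i$. By maximality, $G_{i+1}$ contains no $i$-busy vertex.

It suffices to show that this construction cannot be carried out $h$ times, since we can then take $Z=\bigcup Z_i$. Suppose it can. Sample $x_1,\dots,x_h$ independently from $\pi$, and write $\gamma_{ia}=\gamma_i(x_a)$. The probability that some $\gamma_{ia}$ is empty is less than $h^2\theta=\frac12$.

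Let $i<j$ and $a\ne b$, and condition on $x_b$. The vertices of $\gamma_{jb}$ are covered by at most $R+1$ unit balls of $G$ centred on that path. None of these centres is $i$-busy. So $\gamma_{ia}$ meets $\gamma_{jb}$ with probability at most $(R+1)\varepsilon=h^{-4}$. There are at most $h^4/2$ such quadruples. For some outcome, therefore, all the paths are nonempty and
$$\gamma_{ia}\cap\gamma_{jb}=\emptyset\qquad\text{whenever }i\ne j\text{ and }a\ne b. \tag{8}$$

Let $C_i$ be the set of vertices lying on at least two of $\gamma_{i1},\dots,\gamma_{ih}$. It is a subtree containing $z_i$. By (8), it misses every $\gamma_{jb}$ with $j\ne i$. In particular, the $C_i$ are disjoint and contain no $x_a$.

Put $D_a=\bigcup_i(\gamma_{ia}\setminus C_i)$. Each term is a terminal segment of a path ending at $x_a$. So $D_a$ is connected, disjoint from every $C_i$, and adjacent to every $C_i$. The $D_a$ are mutually disjoint, by (8) and the definition of $C_i$.

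These sets form a $K_{h,h}$ minor. Contracting a perfect matching gives a $K_h$ minor, a contradiction. ∎

**Proposition 9.** *Let $\mu$ be a measure on the vertices of $G$ that gives mass at most $1$ to every ball of radius $5$. Then there are vertex sets at mutual distance greater than $1$, each of mass at most $Ch^{21}$, whose union has mass at least $\frac34\mu(G)$.*

*Proof.* We first split a single set $Y$ of mass $w\ge1$. Apply Lemma 8 with $\pi=\mu|_Y/w$ and $R=w^{1/3}$. Take a padded partition of $G'$ with diameter bound $R$.

Discard from $Y$ the vertices within $G$-distance $5$ of $Z$. Also discard those whose unit ball in $G'$ leaves their cell. For some outcome, the discarded mass is at most
$$|Z|+Ch^2w/R\le C_2h^5w^{2/3},$$
where we take $C_2\ge1$.

Group the remaining vertices of $Y$ by cell. By Lemma 8, each group has mass at most $(1-\theta)w$. A path of length at most $1$ between remaining vertices stays at distance greater than $4$ from $Z$. It therefore lies in $G'$, and its endpoints are in the same cell. So distinct groups are at $G$-distance greater than $1$.

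Now start with the whole vertex set, and repeatedly split every set of mass greater than $M=(24C_2)^3h^{21}$. Always work in the original graph $G$. The final sets have mass at most $M$ and mutual distance greater than $1$.

Splitting $Y$ loses mass at most $\int_YC_2h^5\mu(Y)^{-1/3}\,d\mu$. The split sets containing a given vertex are nested. Their masses exceed $M$, and each is at most $1-\theta$ times the previous one. The total loss is therefore at most
$$\mu(G)\,C_2h^5M^{-1/3}\sum_{j\ge0}(1-\theta)^{j/3}\le\mu(G)\,C_2h^5M^{-1/3}\,\frac3\theta=\frac{\mu(G)}4 .\qquad∎$$

## 6. Proof of Theorem C

The lower bound was proved after Lemma 1. For the upper bounds, let $\lambda>\lambda_k$, and choose a $k$-dimensional $V\subset D$ on which $\mathcal R\le\lambda$. In (S), by density, take $V$ to consist of smooth functions, compactly supported if $D=H^1_0$.

Let $F$ be an orthonormal $d$-tuple in $V$. The single function $|F|$, with the set $O$, is a $(k+1)$-splitting. Propositions 7 and 5 give $L_k\le C\log(1+k)\lambda$. Letting $\lambda\downarrow\lambda_k$ proves the first assertion.

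For the second, it suffices in the same way to construct a $Ch^{21}$-splitting of $F$ in (M), (W) and (S).

*A metric.* Give each path in $O$ the length of its image under $u$. In (W), this means that the edge $xy$ has length $|u(x)-u(y)|$. In (S), use piecewise smooth paths. Let $\sigma$ be the resulting path pseudometric, which may take the value $\infty$. Then $|u(x)-u(y)|\le\sigma(x,y)$, and every $\sigma$-ball of positive radius is a neighbourhood of its centre.

For a unit vector $e$ we have $\int\langle u,e\rangle^2d\nu=1$. Since $|u-e|\le1$ implies $\langle u,e\rangle\ge\frac12$,
$$\nu\{|u-e|\le1\}\le4. \tag{9}$$

*A finite graph.* Put $r=\frac16$. By inner regularity and compactness, there is a finite set $Y\subset O$ whose $r/4$-neighbourhood in $\sigma$ has $\nu$-mass at least $3d/4$. Assign each point of this neighbourhood to a nearest point of $Y$, breaking ties in a fixed order. Let $\nu_Y$ be the resulting push-forward of $\nu$.

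For each pair in $Y$ at $\sigma$-distance less than $r$, choose a connecting path in $O$ of length less than $r$. In (S), perturb these paths into general position, keeping their lengths below $r$. Their union with $Y$ is a finite graph $G$ with edge lengths as above, and $\sigma\le\operatorname{dist}_G$.

This graph has no $K_h$ minor. In (W) it is a subgraph of the given graph. In (M) it is a subgraph of a subdivision, and $h\ge4$. In (S), Euler's formula shows that $K_{g+8}$ does not embed in the surface.

If $z$ is a vertex of $G$, every point assigned to $B_G(z,5r)$ satisfies $|u-u(z)|\le5r+r/4<1$. By (9), $\nu_Y(B_G(z,5r))\le4$. Apply Proposition 9 to $\nu_Y/4$, with lengths divided by $r$. We obtain sets $Y_a\subset Y$ at mutual $G$-distance greater than $r$. By the construction of $G$, their mutual $\sigma$-distance is at least $r$.

Let $K_a$ be the set of points assigned to $Y_a$. Then
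$$\nu(K_a)\le Ch^{21},\qquad\sum_a\nu(K_a)\ge\tfrac9{16}d\ge d/2 .$$

*Cut-off functions.* On $O$ put
$$\chi_a=\min\{1,(2-4\sigma(\cdot,Y_a)/r)_+\},\qquad v_a=\chi_a|F|,$$
and set $v_a=0$ off $O$. Each $\chi_a$ is $24$-Lipschitz for $\sigma$ and equals $1$ on $K_a$. It is positive only where $\sigma(\cdot,Y_a)<r/2$, so the $v_a$ are disjoint.

In (W), identity (7) gives $|v_a(x)-v_a(y)|\le25|F(x)-F(y)|$ on every edge. This is trivial if $F$ vanishes at an endpoint. At most two indices $a$ contribute on each edge, so $\sum_a\mathcal E(v_a)\le1250\,\mathcal E(F)$.

In (M) and (S), we have $|\nabla\chi_a|\le24|\nabla u|\le24|\nabla F|/|F|$ almost everywhere on $O$. So $\chi_a(|F|-\epsilon)_+$, extended by zero, lies in $H^1$ and has gradient at most $25|\nabla F|\,1_{\{\chi_a>0\}}$. Letting $\epsilon\downarrow0$ gives the same statement for $v_a$. Hence $\sum_a\mathcal E(v_a)\le625\,\mathcal E(F)$.

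Finally, $0\le v_a\le|F|$. So $v_a$ vanishes on $\mathfrak V$ in (M), and has compact support in the Dirichlet case of (S). In all cases $v_a\in D$, and we have the required splitting. ∎

## 7. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Test functions for disjoint condensers are disjoint and satisfy $\|f_i\|^2\ge|K_i|$. So $\lambda_k\le L_k\le\Gamma_k$. By Theorem C, it remains to prove $\Gamma_k\le12L_k$. This is Maz'ya's truncation argument.

Let $0\ne f\in D$. We may assume $f\ge0$. For $j\in\mathbb Z$ put
$$f_j=\min\{1,(2^{1-j}f-1)_+\},\qquad\Omega_j=\{f>2^{j-1}\}.$$
Then $f_j\in D$ equals $1$ on $\{f\ge2^j\}$ and vanishes off the open set $\Omega_j$, which has finite length. Moreover,
$$\sum_j4^j\mathcal E(f_j)\le4\mathcal E(f),\qquad\|f\|^2\le3\sum_j4^j\,|\{f\ge2^j\}| .$$
If $\Gamma>12\mathcal R(f)$, it follows that $\mathcal E(f_j)<\Gamma\,|\{f\ge2^j\}|$ for some $j$. A sufficiently large compact $K\subset\{f\ge2^j\}$ then satisfies $\operatorname{cap}(K,\Omega_j)<\Gamma|K|$. Applied to $k$ disjoint functions, this gives $k$ disjoint condensers. ∎

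**Proof of Corollary B.** Part (1) follows immediately from Theorem A.

(2) The spectrum is discrete exactly when $\lambda_k\to\infty$, and this implies $\Gamma_k\to\infty$. Suppose instead that $\sup_k\lambda_k<\lambda<\infty$. Put $t=1/(128\lambda)$.

Let $K$ be a finite union of closed edges. Choose a finite set that contains the vertices of $K$ and cuts $K$ into intervals shorter than $\lambda^{-1/2}$. By a dimension count, some nonzero $f\in D$ with $\mathcal R(f)<\lambda$ vanishes on this set. Then $\int_K|f'|^2\ge\lambda\int_Kf^2$. So $f1_{\mathcal G\setminus K}\in D$ is nonzero and has $\mathcal R<\lambda$. By formula (2), some set $S\subset\mathcal G\setminus K$ has $\Phi(S)\le\frac18$.

Inductively, choose increasing finite unions of edges $K_i$ and sets $S_i\subset\mathcal G\setminus K_{i-1}$ with $\Phi(S_i)\le\frac18$ and $|S_i\setminus K_i|\le|S_i|/16$. The sets $S_i\cap K_i$ are disjoint, and
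$$\partial(S_i\cap K_i)\le\partial(S_i)+|S_i\setminus K_i|\le\tfrac15|S_i\cap K_i| .$$
By Lemma 2, $\Gamma_k\le12L_k\le48/t$ for every $k$.

(3) The comb $\mathcal G_\alpha$ consists of the spine $(0,1]$, with a tooth of length $\ell_n=n^{-\alpha}$ attached at each point $\ell_n$. For $\lambda\ge2$ put
$$W(\lambda)=\sum_n\min\{\sqrt\lambda\,\ell_n,\ \lambda\ell_n^2\}.$$
Then $W(\lambda)\asymp\lambda^{1/(2\alpha)}$ for $\frac12<\alpha<1$, and $W(\lambda)\asymp\sqrt\lambda\log\lambda$ for $\alpha=1$. Dirichlet eigenfunctions of the individual teeth give $N(\lambda)\gtrsim W(\lambda)$ for large $\lambda$.

For the reverse bound, by Theorem C it suffices to show that there are at most $O(W(\lambda))$ disjoint functions with $\mathcal R<\lambda$. By restricting each function $f$ to a suitable component, we may assume that $\Omega=\{f\neq0\}$ is connected. The spine point $\epsilon=\lambda^{-1/2}$ cuts the comb into a compact part and a tail. At most one $\Omega$ contains this point.

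For any other $\Omega$ in the compact part, $\sup f^2\le|\Omega|\mathcal E(f)$, so $|\Omega|>\lambda^{-1/2}$. The number of such sets is at most
$$\sqrt\lambda\Big(1+\sum_{\ell_n\ge\epsilon}\ell_n\Big)=O(W(\lambda)).$$

Every $f\in H^1$ is Hölder continuous, so it has a limit at the end $0$. This limit is zero, because every neighbourhood of the end has infinite length. Thus $f(y)^2\le\operatorname{dist}(y,0)\,\mathcal E(f)$, and $\int_\Omega\operatorname{dist}(y,0)\,dy>1/\lambda$. The number of sets in the tail is therefore at most
$$\lambda\Big(\epsilon^2+2\sum_{\ell_n<\epsilon}\ell_n^2\Big)=O(W(\lambda)).$$
Hence $N(\lambda)\asymp W(\lambda)$, and inversion gives (3). ∎

## 8. Proof of Theorem E

Let $k\ge2$. Start with the cube graph $\{0,1\}^k$ and replace each vertex by a tree, possibly a single point. Give the cube edges length $1$. Give the trees total length $\epsilon\le1/(k2^k)$. Every graph with a $k$-cube minor has a subgraph of this form.

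For $\varphi:\{0,1\}^k\to\mathbb R$, write $\mathcal E_0(\varphi)=\sum_{xy}(\varphi(x)-\varphi(y))^2$, summed over the cube edges.

*Upper bound on $\lambda_k$.* Extend $\varphi$ to a function $f$ that is constant on the trees and linear on the cube edges. Then $\mathcal E(f)=\mathcal E_0(\varphi)$ and $\|f\|^2\ge\frac k6\sum\varphi^2$. On the span of the $k$ functions $(-1)^{x_i}$ we have $\mathcal E_0(\varphi)=2\sum\varphi^2$. So $0<\lambda_k\le12/k$.

*Lower bound on $L_k$.* Choose a root in each tree. Among any $k$ disjoint functions in $H^1$, one, say $f$, is nonzero at no more than $2^k/k$ roots. Let $\varphi$ be its restriction to the roots.

Gross's logarithmic Sobolev inequality [Gr] states that $\operatorname{Ent}(\varphi^2)\le2^{-k}\mathcal E_0(\varphi)$ for the uniform probability measure. By Jensen's inequality, the support bound gives $\operatorname{Ent}(\varphi^2)\ge2^{-k}(\log k)\sum\varphi^2$. Hence
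$$(\log k)\sum\varphi^2\le\mathcal E_0(\varphi).$$

On a cube edge $e=xy$, Cauchy–Schwarz gives
$$(\varphi(x)-\varphi(y))^2\le2\int_e|f'|^2+2\epsilon\mathcal E(f),\qquad\sup_ef^2\le3\Big(\varphi(x)^2+\epsilon\mathcal E(f)+\int_e|f'|^2\Big).$$
On the tree at $x$ we have $f^2\le2\varphi(x)^2+2\epsilon\mathcal E(f)$. Summing yields $\mathcal E_0(\varphi)\le3\mathcal E(f)$ and
$$\|f\|^2\le5\Big(k\sum\varphi^2+\mathcal E(f)\Big)\le\frac{20k}{\log k}\,\mathcal E(f).$$
Therefore $L_k\ge(\log k)/(20k)\ge\frac1{240}(\log k)\lambda_k$.

If a subgraph-closed class excludes no $K_h$, it contains a graph of the above form for every $k$, so the ratio $\Gamma_k/\lambda_k$ is unbounded. If it excludes some $K_h$, the ratio is bounded by Theorem A. ∎
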